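# Flashpoint: Locating String Creation in an Old Schwarzschild Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silverstein argued that two D-particles of energy $E$ and mass $m$, falling into a Schwarzschild black hole a time $\Delta t$ apart, can create open strings by the time they reach the horizon. We show that the string profile used in that calculation and its successors does not solve the worldsheet equations, and we analyze the equations themselves. For every $E<m$ we construct the annulus saddle and give its action in closed form, with an error bound uniform in the boost. At late times the action is smaller than the earlier value by a factor $(1-E^2/m^2)^2$. With the usual count of oscillator states, the late particle then crosses the horizon carrying $N$ pairs, with $\log N\simeq\Delta t/2r_0$, throughout the range $\ell_s/r_0\ll E/m<1$. Boost enhancement at the horizon had previously been found only for $E/m\ll \ell_s/r_0$. These strings originate where the two trajectories cross. For $E\ge m$ we prove that no radial saddle of any genus lies in a fixed complex neighborhood of the horizon, whatever the delay, the energy, or the state of the string in the flat directions.

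## 1 Introduction, setup, and overview

A delay in Schwarzschild time acts near the horizon as a boost, and relatively boosted D-branes create strings efficiently. Silverstein [1] combined these two facts into a possible dynamical origin for the firewall of [2]. In her thought experiment two D-particles move radially in

$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2+dX_\perp^2,\qquad f=1-\frac{r_0}{r}. \tag{1}
$$

They have the same value of $C=E/m$, are displaced by $\Delta t$ in time, and are separated by $b$ in the flat directions $X_\perp$. We write

$$
\kappa=\frac1{2r_0},\qquad \eta=\kappa\Delta t,\qquad \ell_s=\mu^{-1/2},
$$

where $\mu$ is the string tension, called $1/\alpha'$ in [1]. The D-particles are treated as probes.

For $C<1$ the trajectories have an apex at $R=r_0/(1-C^2)$. The production probability per species found in [1] at large $\Delta t$ is $e^{-S_{\rm old}}$, with

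$$
S_{\rm old}=\frac{\pi\mu b^2}{\eta}\,\frac{R^2}{r_0^2}. \tag{2}
$$

Production at the horizon itself was estimated from the adiabaticity parameter $\dot\omega/\omega^2$ of a stretched string. This gave two windows:

- In proper time, $\log N\sim\eta\,(Cr_0/\ell_s)^{1/2}$ for $C\ll\ell_s/r_0$.
- In Painlevé time, production is large for $C\gtrsim r_0/\ell_s$.

We replace these estimates by two theorems about the worldsheet equations. Neither refers to a time slicing.

The first concerns $C<1$. The two trajectories then cross in the $(t,r)$ plane, with a relative rapidity $\eta_*$. We construct a saddle with action

$$
S=\frac{\pi\mu b^2}{\sqrt{\eta_*^2-\kappa^2b^2}}\left[1+O\!\left(\frac{\kappa^2b^2}{\eta_*^3}\right)\right]. \tag{3}
$$

Since $\eta_*/\eta\to1$ at late times, the suppression $R^2/r_0^2$ in (2) is absent. The construction holds for $b$ up to a fixed fraction of $r_0\eta_*$. This uniformity is needed because the dominant oscillator levels act like an impact parameter that grows with $\eta_*$.

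The second theorem concerns two ingoing trajectories, which includes every infalling pair with $C\geq1$. It shows that there is no saddle near their horizon crossings.

### 1.1 Previous results on boosted and infalling branes

For D-particles with relative rapidity $\eta$ in flat space, Bachas's annulus amplitude [3] gives the mean number of pairs (see [4] and eq. (2.17) of [5]):

$$
N=\sum_n d_n\,e^{-\pi\mu b_n^2/\eta},\qquad b_n^2=b^2+\frac{2\pi n}{\mu},\qquad \sum_n d_nz^n=16\prod_{j\ge1}\left(\frac{1+z^j}{1-z^j}\right)^8. \tag{4}
$$

The exponent is the action of a worldsheet instanton [5–7], closely related to the helicoid of [8]. Instantons in other inhomogeneous backgrounds were studied in [9]. The flat-space instanton is our starting point.

Puhm, Rojas and Ugajin [10] carried the black hole calculation over to nice slices. They stressed that $\dot\omega/\omega^2$ is not covariant, but recovered the same two windows. Wenren [11] applied the method to hyperbolic black holes. Both works start from the profile of [1], in which the string is stretched along the Killing direction $\partial_t$.

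### 1.2 Trajectories and the rapidity at the crossing

Radial geodesics obey $f\dot t=C$ and $\dot r^2=C^2-f$. For $C<1$, set $k=\sqrt{R/r_0-1}$. A trajectory with its apex at $t=0$ has the standard form

$$
r=R\cos^2\frac\psi2,\qquad t=\frac k2\big[(R+2r_0)\psi+R\sin\psi\big]+2r_0\,{\rm artanh}\frac{\tan(\psi/2)}{k}.
$$

Its translate by $\Delta t$ meets it at a point $p$ with $t=\Delta t/2$, where the early particle is falling and the late one is still rising. Their rapidities relative to the static observer at $p$ are $\mp\eta_*/2$. Therefore

$$
f(r_p)=\frac{C^2}{\cosh^2(\eta_*/2)},\qquad \tan\frac{\psi}{2}=k\tanh\frac{\eta_*}{2},\qquad \eta=\eta_*+\frac{k}{2r_0}\big[(R+2r_0)\psi+R\sin\psi\big]. \tag{5}
$$

Using $\sin\psi<\psi<k\eta_*$ gives $\eta_*>\eta\,r_0^2/R^2$, with the two sides agreeing as $\Delta t\to0$. In the opposite limit,

$$
\eta-\eta_*\ \to\ \frac{C(3-2C^2)\arcsin C}{(1-C^2)^{3/2}}+\frac{C^2}{1-C^2}\qquad(\Delta t\to\infty). \tag{6}
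$$

The crossing was noted in [1], where (2) was related to it for slowly colliding particles. We will see that (2) is correct for small delay and small $b$, but not at late times.

### 1.3 Organization

In §2 we set up the saddle equations and test the earlier profile against them. In §3 we solve two symmetric cases exactly. Section 4 proves (3) and sums over oscillator levels, and §5 proves the absence of saddles at horizon crossing. We close in §6 with the limits of these results.

## 2 First quantized calculation on the annulus

### 2.1 The saddle equations

Take an annulus with coordinates $\theta\sim\theta+2\pi$ and $0\le Y\le\ell$. As in [1], the string sits at one point of the sphere, which is a consistent truncation. In the flat directions $X_\perp=bY/\ell$. What remains is a map $X$ into the complexified $(t,r)$ plane, with metric $g$, and

$$
S=\frac\mu2\int d\theta\,dY\,\big[g(X_Y,X_Y)+g(X_\theta,X_\theta)\big]+\frac{\pi\mu b^2}{\ell}. \tag{7}
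$$

This $S$ corresponds to $2\,{\rm Im}\,S$ in [1]. A *saddle* is a harmonic map $X$ together with a modulus $\ell$, subject to two conditions. Each boundary lies on one of the complexified trajectories, with $X_Y$ orthogonal to it. In addition, the Virasoro constraints hold:

$$
Q\equiv2g(X_Y,X_\theta)=0,\qquad P\equiv g(X_Y,X_Y)-g(X_\theta,X_\theta)=-\frac{b^2}{\ell^2}. \tag{8}
$$

The equations of motion imply $P_Y=-Q_\theta$ and $Q_Y=P_\theta$, and the boundary conditions give $Q=0$ at both ends. Expanding in Fourier modes shows that $Q\equiv0$ and that $P$ is constant, provided ${\rm Re}\,\ell\neq0$. It therefore suffices to impose (8) at one point.

The constraint on $P$ says that $S$ is stationary in $\ell$. Along any family of saddles, only the explicit dependence on $b$ then contributes to the derivative of the action:

$$
\frac{dS}{db^2}=\frac{\pi\mu}{\ell}. \tag{9}
$$

Exciting the flat directions to level $n$ multiplies the integrand by $e^{-2\pi^2n/\ell}$. This amounts to replacing $b$ by $b_n$.

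### 2.2 The symmetric profile is not a saddle

The profile of [1] is $t=t(r)+\sigma\Delta t$, $X_\perp=\sigma b$ with $0\le\sigma\le1$, where $t(r)$ is the particle trajectory. For arbitrary $t(r)$ the Nambu–Goto density of such a surface is

$$
\mathcal L=\sqrt{\Delta t^2+b^2\,(ft'^2-1/f)}.
$$

The surface is invariant under a Killing flow that translates $\sigma$, so its Euler–Lagrange expression is independent of $\sigma$. Varying $t$ away from the endpoints therefore requires $\partial\mathcal L/\partial t'$ to be independent of $r$. On an ingoing geodesic, however,

$$
\frac{\partial\mathcal L}{\partial t'}=-\frac{b^2C}{\sqrt{(C^2-f)\Delta t^2+b^2}}.
$$

This is constant only when $b\,C\,\Delta t=0$. Symmetry does not force the interior of the string to copy the motion of its ends.

## 3 Open string production between branes through the fixed point of a boost

Consider a metric $-dT^2+G(T)^2dy^2$, with $G=T+O(T^3)$ odd and analytic, and place the branes at $y=\pm\eta/2$. The equations of motion and boundary conditions are solved by a helicoid:

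$$
y=\eta\left(\frac Y\ell-\frac12\right),\qquad \lambda T_{\theta\theta}=-GG',\qquad T(0)=A,\quad T_\theta(0)=0,\qquad \lambda=\frac{\ell^2}{\eta^2}. \tag{10}
$$

Requiring period $2\pi$ for this anharmonic oscillator fixes $\lambda=1+O(A^2)$. We write $T=A\,c(\theta)$. Then $c=\cos\theta+O(A^2)$ is even in $\theta$ and changes sign under $\theta\to\theta+\pi$. Both $\lambda$ and $c$ are holomorphic in $A^2$ near zero, and $c$ is holomorphic in a strip around the real $\theta$ axis.

Since $P=T_\theta^2+G^2/\lambda=G(A)^2/\lambda$, the constraint gives

$$
b^2=-\eta^2G(A)^2,\qquad \ell=\eta\sqrt{\lambda(A)}. \tag{11}
$$

Real $b$ thus requires imaginary $A$.

### 3.1 Minkowski spacetime

Here $G=T$, so $\lambda=1$ and $\ell=\eta$. Equation (9) gives $S=\pi\mu b^2/\eta$, in agreement with (4).

### 3.2 The bifurcation point of the black hole

Trajectories with $C=0$ pass through the bifurcation point, around which $G=G_0\equiv\sqrt{-f}/\kappa$. Put $T=i\rho$, so that $d\rho=dr/\sqrt f$. Equations (10) and (11) give $\ell^2\rho_\theta^2=b^2-\eta^2f/\kappa^2$. On the constraint, the action is $\mu\ell\oint\rho_\theta^2\,d\theta$. Hence

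$$
S_0=4\mu\int_{r_0}^{r_*}dr\sqrt{\frac{b^2}{f}-\frac{\eta^2}{\kappa^2}}=\frac{\pi\mu b^2}{\sqrt{\eta^2-\kappa^2b^2}},\qquad r_*=\frac{r_0}{1-\kappa^2b^2/\eta^2}. \tag{12}
$$

For the last step, the integrand is a constant times $\sqrt{(r_*-r)/(r-r_0)}$, whose integral is $\pi(r_*-r_0)/2$.

At $C=0$ the profile of [1] is exact, and (12) is the corresponding case of its action integral. We now show that this solution governs the late-time limit for every $C<1$.

## 4 Schwarzschild black hole I: the saddle for $E<m$

**Theorem 1.** *There are absolute constants $\varepsilon,K>0$ with the following property. Let $0<C<1$, $\eta_*\geq1$ and $0<b\le\varepsilon r_0\eta_*$. Then there is a saddle with real modulus, depending analytically on $b$, whose action is*

$$
S=\frac{\pi\mu b^2}{\sqrt{\eta_*^2-\kappa^2b^2}}\,(1+\mathcal E),\qquad |\mathcal E|\le K\frac{\kappa^2b^2}{\eta_*^3}.
$$

*On each brane its boundary lies within complex proper time $2b/\eta_*$ of $p$.*

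The difficulty is that the worldsheet spans an arbitrarily large range of rapidity, so it is not small in any single frame. We will use a frame that is boosted along the string. In that frame the departure from §3.2 is concentrated at the two ends, and we can apply a contraction argument with exponential weights.

In §§4.1–4.4 we set $r_0=1$ and $L=\eta_*/2$. The letter $K$ denotes various constants independent of $C$ and $L$.

### 4.1 Normal coordinates at the crossing

Label the geodesics through $p$ by their rapidity $y$, and let $T$ be proper time along them. The metric is $-dT^2+G(T,y)^2dy^2$ and the branes lie at $y=\pm L$. With $f_p=f(r_p)$, the geodesic and Jacobi equations are

$$
\ddot r=-\tfrac12f'(r),\qquad r(0)=r_p,\quad\dot r(0)=\sqrt{f_p}\,\sinh y,
$$

$$
\ddot G=-\tfrac12f''(r)\,G,\qquad G(0)=0,\quad\dot G(0)=1.
$$

Introduce $X^\pm=Te^{\pm y}$ and rescale the time interval to $[0,1]$. The equations for $r$ and $G/T$ then involve only $r_p$ and

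$$
\xi=X^+X^-,\qquad \zeta=\tfrac12\sqrt{f_p}\,(X^+-X^-).
$$

So $G/T$ is holomorphic in $(\xi,\zeta,r_p)$ and equals $1$ at $\xi=0$. It follows that $h=(G^2-T^2)/4T^4$ is holomorphic too, and

$$
ds^2=-dX^+dX^-+h(\xi,\zeta,r_p)\,(X^-dX^+-X^+dX^-)^2. \tag{13}
$$

For $L\ge1/2$, equation (5) gives

$$
1\le r_p\le5,\qquad r_p-1\le Ke^{-2L},\qquad \sqrt{f_p}\le2e^{-L}. \tag{14}
$$

By compactness, $h$ and its derivatives are bounded on a fixed polydisc in $(\xi,\zeta)$, uniformly in $r_p$. The function $h(\xi,0,1)$ gives the metric of §3.2.

### 4.2 Expanding around the helicoid

Take $A$, $\lambda$ and $c(\theta)$ from the helicoid of §3.2. Introduce a coordinate $-L\le\sigma\le L$ and an unknown rapidity shift $\phi$, and write

$$
\nu=1+\frac\phi L,\qquad Y=\nu\sqrt\lambda\,(\sigma+L),\qquad X^\pm=e^{\pm\nu\sigma}x^\pm .
$$

With $Dx^\pm=(\partial_\sigma\pm\nu)x^\pm$, the equations of motion become

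$$
(\partial_\sigma\pm\nu)^2x^\pm+\nu^2\lambda\,x^\pm_{\theta\theta}=\mathcal N^\pm(x;q)\equiv-\Gamma^\pm_{ij}\big(Dx^iDx^j+\nu^2\lambda\,x^i_\theta x^j_\theta\big). \tag{15}
$$

Here $\Gamma$ is the connection of (13) in the boosted frame. It is computed from

$$
h\big(x^+x^-,\ \tfrac12(q_+x^+-q_-x^-),\ 1+q_0\big),\qquad q_\pm=\sqrt{f_p}\,e^{\pm\nu\sigma},\quad q_0=r_p-1,
$$

holding $q$ fixed. Because $\Gamma=O(x)$, the function $\mathcal N$ is at least cubic in $x$ and its first derivatives. For $|\phi|\le1$, (14) gives

$$
|q|\le Ke^{|\sigma|-L}. \tag{16}
$$

At $q=0$ the helicoid $x^\pm=Ac$ solves (15) for every $\nu$.

The late brane is the line $X^+=e^{2L}X^-$. The second term of (13) does not affect orthogonality to this line. The boundary conditions at $\sigma=L$ are therefore exactly

$$
e^\phi x^+=e^{-\phi}x^-,\qquad e^\phi x^+_\sigma+e^{-\phi}x^-_\sigma=0. \tag{17}
$$

Time reflection about $p$ sends $X^\pm\to-X^\mp$ and exchanges the branes. We look for a solution that is even in $\theta$ and obeys $x^-(\sigma,\theta)=-x^+(-\sigma,\theta+\pi)$. The equation for $x^-$ and the conditions at $\sigma=-L$ then follow from the others. Accordingly, set

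$$
x^+=A(c+u),\qquad x^-=A(c+\tilde u),\qquad u=\sum_{n\ge0}u_n(\sigma)\cos n\theta,
$$

where $\tilde u_n(\sigma)=e_nu_n(-\sigma)$ and $e_n=(-1)^{n+1}$.

For a function $z$ belonging to mode $n$, define its jump by $[z]=z(L)-e_nz(-L)$. Equations (15) and (17) then read

$$
\big((\partial_\sigma+1)^2-n^2\big)u_n=F_n,\qquad [u_n]=B_n-2\phi\,\delta_{n1},\qquad [u_n']=\tilde B_n. \tag{18}
$$

The sources are the Fourier coefficients of

$$
\begin{aligned}
F&=\big((\partial_\sigma+1)^2-(\partial_\sigma+\nu)^2\big)u+(1-\nu^2\lambda)u_{\theta\theta}+A^{-1}\big(\mathcal N^+(x;q)-\mathcal N^+(Ac;0)\big),\\
B&=2\phi\cos\theta-2c\sinh\phi+(1-e^\phi)u-(1-e^{-\phi})\tilde u,\\
\tilde B&=(1-e^\phi)u_\sigma+(1-e^{-\phi})\tilde u_\sigma,
\end{aligned} \tag{19}
$$

with $B$ and $\tilde B$ evaluated at $\sigma=L$. A constant $u_1$ merely changes the amplitude $A$. We remove this freedom by imposing

$$
u_1'(0)+2u_1(0)=0. \tag{20}
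$$

### 4.3 Solving the equations uniformly in the boost

Define a weight and norms by

$$
W(\sigma)=e^{(|\sigma|-L)/2},\qquad |z|_W=\sup\frac{|z|}{W},\qquad \|u\|=\sum_n\big((1+n)^2|u_n|_W+(1+n)|u_n'|_W\big).
$$

**Lemma.** *For given $F,B,\tilde B$, equations (18) and (20) have a unique solution $(u,\phi)$, and*

$$
\|u\|+|\phi|\le K\sum_n\big(|F_n|_W+(1+n)^2|B_n|+(1+n)|\tilde B_n|\big). \tag{21}
$$

*Proof.* First consider $z'-jz=F$ with $[z]=J$, where $j$ is a positive integer. Its solution is

$$
z=-\int_\sigma^Le^{j(\sigma-\sigma')}F(\sigma')\,d\sigma'+z_0\,e^{j(\sigma-L)}.
$$

Since $W(\sigma')\le e^{|\sigma-\sigma'|/2}W(\sigma)$, the integral is at most $|F|_WW(\sigma)/(j-\frac12)$. The exponential $e^{j(\sigma-L)}$ is at most $W$, and its jump has modulus at least $1-e^{-1}$. So $z_0$ is uniquely determined, and

$$
|z|_W\le K\big(|F|_W/|j|+|J|\big). \tag{22}
$$

Reflecting $\sigma$ gives the same bound for negative integers $j$.

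Now put $z=u_n'+(1+n)u_n$. Then (18) becomes

$$
z'-(n-1)z=F_n,\qquad [z]=\tilde B_n+(1+n)(B_n-2\phi\,\delta_{n1}).
$$

For $n\ne1$, apply (22) to find $z$. Apply it again, with $j=-(1+n)$, to find $u_n$.

For $n=1$, condition (20) gives $z=\int_0^\sigma F_1$, so $|z|_W\le2|F_1|_W$. The jump condition now determines

$$
4\phi=\tilde B_1+2B_1-\int_{-L}^LF_1\,d\sigma,
$$

and the last integral is at most $4|F_1|_W$. We then obtain $u_1$ from (22).

In every case $|u_n'|_W\le|z|_W+(1+n)|u_n|_W$. Summing over $n$ proves (21). ∎

Let $v=(u,\phi)$, with $\|v\|=\|u\|+|\phi|$. Let $\Phi(v)$ be the solution of the linear problem whose sources (19) are evaluated on $v$. A fixed point of $\Phi$ solves the full equations.

The sum over Fourier modes of their suprema in $\sigma$ is a submultiplicative norm. A product retains the weight $W$ if one factor carries it. We can therefore estimate the power series for $\mathcal N$ term by term. For $\|v\|\le1$ and small $|A|$ this gives:

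- $\mathcal N^+(x;q)-\mathcal N^+(x;0)$ has weighted norm at most $K|A|^3$, by (16).
- $\mathcal N^+(x;0)-\mathcal N^+(Ac;0)$ has weighted norm at most $K|A|^3\|u\|$.
- The remaining terms of $F$ contribute at most $K(|\phi|+|A|^2)\|u\|$.
- The boundary terms contribute at most $K|\phi|\,(|A|^2+|\phi|^2+\|u\|)$ to (21).

Thus $\Phi$ is holomorphic in $(v,A)$ and satisfies

$$
\|\Phi(v)\|\le K\big(|A|^2+\|v\|^2\big). \tag{23}
$$

Choose a small absolute constant $A_0$ with $10KA_0\le1$, and let $|A|\le A_0$. Then $\Phi$ maps the ball $\|v\|\le A_0$ into itself. Cauchy's estimate, applied on the ball of radius $2A_0$, bounds its derivative by $5KA_0\le\frac12$. Hence there is a unique fixed point in this ball. It is holomorphic in $A$, and by (23) it obeys

$$
\|u\|+|\phi|\le2K|A|^2. \tag{24}
$$

The norm and equation (18) together ensure that the solution is twice continuously differentiable.

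### 4.4 The constraint and the action

We evaluate the constant $P$ at $\sigma=0$. There $u$ and its first derivatives are $O(A^2e^{-L/2})$, and $q=O(e^{-L})$. Therefore

$$
P=\frac{G_0(A)^2}{\lambda}\big(1+O(A^2e^{-L/2})\big).
$$

The modulus is $\ell=(\eta_*+2\phi)\sqrt\lambda$, and $\phi=O(A^2)$. The constraint (8) then gives

$$
b^2=-\eta_*^2G_0(A)^2\big(1+O(A^2/\eta_*)\big),\qquad \ell=\eta_*\sqrt{\lambda(A)}\,\big(1+O(A^2/\eta_*)\big). \tag{25}
$$

By uniqueness, $A\to-A$ only shifts $\theta$ by $\pi$, and the solution is real when $A$ is real. So $b^2$ and $\ell$ are power series in $A^2$ with real coefficients.

The relation $b^2/\eta_*^2=-A^2(1+O(A^2))$ can be inverted on a disc whose radius is independent of $C$ and $L$. This fixes $\varepsilon$. For real $b$, the amplitude $A$ is imaginary and $\ell$ is real. The proper time on either boundary is $A\cos\theta+O(A^3)$, which gives the last statement of the theorem.

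Let $\ell_0(b)$ be the modulus of the helicoid (11) with rapidity $\eta_*$. Comparing (25) with (11) gives

$$
\ell(b)=\ell_0(b)\big(1+O(b^2/\eta_*^3)\big).
$$

Both families of saddles satisfy (9), and both have zero action at $b=0$. Integrating (9) and using (12) proves Theorem 1. ∎

The same proof works for $0<\eta_*<1$, with constants that depend on $\eta_*$ and $C$. Thus $S=(\pi\mu b^2/\eta_*)(1+O(b^2))$ for every delay. By §1.2 the leading term is always smaller than (2). It agrees with (2) as $\Delta t\to0$, while

$$
S/S_{\rm old}\to(1-C^2)^2\qquad(\Delta t\to\infty\text{ at fixed }b,\ C).
$$

### 4.5 The number of strings at horizon crossing

To turn the action into a number of strings, we follow the semiclassical prescription of [1]. Each level is given its flat-space degeneracy and unit prefactor, so that $N=\sum_nd_ne^{-S(b_n)}$. This is exact in flat space by (4). In the black hole it is an approximation, and it is not part of Theorem 1.

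Assume $r_0\gg\ell_s$, $\eta_*\gg1$ and $b\lesssim\eta_*\ell_s$, and sum over the levels covered by the theorem. Higher levels could only increase $N$. Since $\log d_n\simeq2\pi\sqrt{2n}$, the sum peaks at $n\simeq\eta_*^2/2\pi^2$. There

$$
b_n^2\simeq b^2+\eta_*^2\ell_s^2/\pi,
$$

which lies well inside the range of the theorem for arbitrarily large boost. For levels of this order, $S(b_n)$ differs from $\pi\mu b_n^2/\eta_*$ by $O(\eta_*\ell_s^2/r_0^2)$.

The generating function in (4) equals $16\big(\sum_{j\in\mathbb Z}(-1)^jz^{j^2}\big)^{-8}$. At $z=e^{-2\pi^2/\eta_*}$, Poisson summation gives $\pi^4\eta_*^{-4}e^{\eta_*}$ at large $\eta_*$. Therefore

$$
\log N=\eta_*-\frac{\pi\mu b^2}{\eta_*}-4\log\eta_*+O\!\left(1+\frac{\eta_*\ell_s^2}{r_0^2}\right). \tag{26}
$$

By (6), the leading term is $\Delta t/2r_0$ for every fixed $C<1$. Inserting (2) into the same sum would have given only $(1-C^2)^2\Delta t/2r_0$.

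The dominant saddles extend over a proper time of order $\ell_s$ around $p$. After leaving $p$, the late particle passes its apex and falls back. Outside the horizon $|\ddot r|\le1/2r_0$, and at the horizon $|\dot r|=C$, so the fall takes a proper time of at least $2Cr_0$.

For $C\gg\ell_s/r_0$, production is thus complete before the late particle reaches the future horizon. At leading order in the string coupling the pairs do not annihilate, so it enters with all $N$ of them attached.

At late times and $C\lesssim\ell_s/r_0$, the horizon crossing instead falls within a string time of $p$. This accounts for the small-$C$ window of [1].

## 5 Schwarzschild black hole II: infalling trajectories and the horizon

### 5.1 Comoving coordinates

Consider the family of all ingoing geodesics with a given $C$. Label them by their time delay $w$, and let $s(r)$ be proper time along one of them. Then

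$$
dr=-a\,ds,\qquad dt=dw+\frac Cf\,ds,\qquad a=\sqrt{C^2-f}.
$$

With $\tau=s+Cw$, the metric takes the Lemaître form

$$
ds^2_{(t,r)}=-d\tau^2+a^2dw^2,\qquad H\equiv\frac1a\frac{da}{ds}=\frac{r_0}{2r^2a}. \tag{27}
$$

This chart is regular across the future horizon. The branes sit at $w=0$ and $w=\Delta t$.

We now allow the worldsheet to be any compact connected Riemann surface with at least one boundary on each brane. Since $a$ is a function of $\tau-Cw$, the equations of motion are

$$
\nabla^2\tau=-a^2H\,(\nabla w)^2,\qquad \nabla\cdot(a^2\nabla w)=-C\,a^2H\,(\nabla w)^2. \tag{28}
$$

On each boundary, $w$ is a real constant and the normal derivative of $\tau$ vanishes. The fields are complex, and $(\nabla w)^2$ involves no complex conjugation.

**Theorem 2.** *Let $C\ge1$, $\Delta t>0$ and $\alpha=1/50$. No smooth solution of (28) with these boundary conditions has its image in the region*

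$$
\tfrac12r_0\le|r|\le2r_0,\qquad|\arg r|\le\alpha,\qquad|{\rm Im}\,w|\le\alpha r_0. \tag{29}
$$

*More generally, take any $C>0$ and any interval $[r_1,r_2]\subset(0,\infty)$ on which $a>0$. The same conclusion holds with $r_1\le|r|\le r_2$, for some $\alpha>0$ independent of $\Delta t$ and of the worldsheet.*

The real part of $w$ is unrestricted, and no bound on gradients is assumed. The region therefore admits strings stretched along the whole segment of horizon between the two particles. The Virasoro constraints are not used, so the result is independent of $b$ and of the state in the flat directions.

### 5.2 Absence of saddles

For real fields the proof takes one line: integrating the first equation of (28) gives $\int a^2H(\nabla w)^2=0$, which is impossible for $H>0$. For complex fields we add an energy estimate showing that $\nabla w$ is nearly real.

*Proof.* Write $w=w_1+iw_2$, so that $w_2$ vanishes on the boundary. Integrate the first equation of (28). Multiply the second by $w_2$ and integrate by parts. This gives

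$$
\int a^2H\,(\nabla w)^2=0, \tag{30}
$$

$$
\int a^2\,\nabla w\cdot\nabla w_2=C\int a^2H\,w_2\,(\nabla w)^2. \tag{31}
$$

In the region (29), $a^2=C^2-1+r_0/r$ and $a^2H=r_0a/2r^2$. Hence

$$
|\arg a^2|\le\alpha,\qquad|\arg(a^2H)|\le\beta\equiv\tfrac52\alpha.
$$

We also have

$$
\frac{(C^2+1)\cos\alpha}{16}\,r_0^4\le|r|^4|a|^2\le8\,(2C^2-1)\,r_0^4,
$$

from which

$$
\Lambda\equiv\frac{\sup|H|}{\inf|H|}\le\frac{16}{\sqrt{\cos\alpha}},\qquad \gamma\equiv\sup C|Hw_2|\le\frac{2\alpha}{\sqrt{\cos\alpha}}.
$$

Define $I_j^2=\int|a|^2|\nabla w_j|^2$ for $j=1,2$. Note that

$$
(\nabla w)^2=|\nabla w_1|^2-|\nabla w_2|^2+2i\,\nabla w_1\cdot\nabla w_2.
$$

The imaginary part of (31) and the Cauchy–Schwarz inequality give

$$
\cos\alpha\;I_2^2-\alpha I_1I_2\le\gamma\big(\beta(I_1^2+I_2^2)+2I_1I_2\big). \tag{32}
$$

The real part of (30) gives

$$
\cos\beta\;I_1^2\le\Lambda\big(I_2^2+2\beta I_1I_2\big). \tag{33}
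$$

For $\alpha=1/50$ we have $\beta=1/20$, $\gamma<0.0401$ and $\Lambda<17$. Inequality (32) becomes

$$
0.997\,I_2^2\le0.1002\,I_1I_2+0.0021\,I_1^2,
$$

which implies $I_2\le I_1/8$. Substituting in (33) gives $0.99\,I_1^2\le0.48\,I_1^2$. Thus $I_1=I_2=0$ and $w$ is constant. This contradicts its boundary values $0$ and $\Delta t$.

For a general interval, let $\alpha\to0$. The arguments of $a^2$ and $a^2H$ tend uniformly to zero, as does $\gamma$, while $\Lambda$ stays bounded. The analogues of (32) and (33) then give the same contradiction for small enough $\alpha$. ∎

On the annulus one may also give $\ell$ a small phase. That phase is added to the bounds on the arguments, and the conclusion persists with a smaller $\alpha$.

### 5.3 Comparison with real-time estimates

A localized production event appears in the path integral as a saddle close to real spacetime, as in Theorem 1. Theorem 2 shows that horizon crossing by two ingoing particles supports no such radial saddle. Summing over oscillator levels in the flat directions cannot change this, because the saddle is absent at every level. The general part of the theorem also covers the horizon crossings of particles with $C<1$ that are held at $R$ and then released.

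The Painlevé estimate of [1] is therefore not backed by a saddle at the horizon. At large $C$ that estimate assigns level $n$ the exponent $4\mu r_0(\Delta t^2+b_n^2/C^2)^{1/2}$, up to the normalization of $n$. This remains finite at $\Delta t=0$. But in that case both particles follow the same geodesic in $(t,r)$, and the straight string between them is an exact solution of constant length. Its $\dot\omega/\omega^2$ vanishes in proper time, so the signal there comes from the choice of clock.

Inside the horizon $a\ge C$, so the proper time remaining before the singularity is at most $r_0/C$. In the window $C\gtrsim r_0/\ell_s$, the horizon and the singularity are thus within a string time of each other. Production associated with the singularity may well be large in this regime. Theorem 2 says that any radial saddle describing it must leave the region (29).

## 6 Concluding comments and questions

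At the level of radial worldsheet saddles, production near the horizon depends on whether the trajectories cross. When they do, the saddle has action (3). At late times it realizes the full boost $\Delta t/2r_0$ for every $C<1$, giving more production than was previously calculated. When both particles are simply falling in, no saddle exists near the horizon, however large the delay.

Several things have not been shown.

- We take the saddle of Theorem 1 to contribute to the path integral because it continuously deforms the flat-space saddle, which reproduces the exact amplitude. We have not analyzed the integration cycle.
- We have not computed its curved-space determinant. This would fix the corrections to (26), which become important when $\Delta t\gtrsim r_0^3/\ell_s^2$.
- Theorem 2 gives no lower bound on the action of saddles that leave the region (29), and it does not cover classical motion on the sphere.
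- Recoil and closed string radiation are neglected. At fixed string coupling they limit the growth of $N$.

The longitudinal spreading proposed by Dodelson and Silverstein [12] is a quantum effect, and our results do not exclude it. They do show that if it creates open strings between infalling D-particles, it does not do so through a radial classical saddle near the horizon.
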